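\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\F{\mathcal F}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the exact averaging theorem]{A short proof of the exact Dixmier averaging theorem for type ${\rm II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\M,\tau)$ be a type ${\rm II}_1$ factor and let $X_1,\dots,X_n\in\M$. Wen, Fang and Yao showed that the identity is a finite sum of orthogonal projections $E_i$ with $E_iX_jE_i=\tau(X_j)E_i$ for all $i,j$. Their proof rests on the self-adjoint case, which Cao, Fang and Yao had obtained from the theory of sums of projections. We give a short direct proof of the whole theorem, the self-adjoint case included. Apart from basic facts about ${\rm II}_1$ factors, it uses only Lyapunov's convexity theorem. The proof also yields projections of equal trace and, for one self-adjoint operator, an explicit bound on the number of projections needed.
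\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\M$ is a type ${\rm II}_1$ factor with tracial state $\tau$. By Dixmier's theorem, convex combinations of unitary conjugates of $X\in\M$ approximate $\tau(X)I$ in norm. Cao, Fang and Yao \cite{CFY2} showed that for self-adjoint $X$ this value is attained exactly, by a pinching with finitely many projections. Wen, Fang and Yao \cite{WFY} extended this to finite families of arbitrary operators. Our purpose is to give a short proof of their theorem.

\begin{Theorem}[Main Theorem]
For any $X_1,\dots,X_n\in\M$ there are an integer $N$ and mutually orthogonal nonzero projections $E_1,\dots,E_N\in\M$ with sum $I$ such that
\[
E_iX_jE_i=\tau(X_j)E_i\qquad(1\le i\le N,\ 1\le j\le n).
\]
Equivalently, some unitary $U\in\M$ satisfies
\[
\frac1N\sum_{i=0}^{N-1}U^{*i}X_jU^i=\tau(X_j)I\qquad(1\le j\le n).
\]
\end{Theorem}

Most of the work in the earlier proof lies in the self-adjoint case, which \cite{WFY} quotes and applies several times. In \cite{CFY2} that case is translated into a problem on finite sums of projections and solved through a long series of lemmas. These depend on the theorem on strong sums of projections in \cite{CFY1}, on results of Halpern, Kaftal, Ng and Zhang \cite{HKNZ}, and on the estimates of Goldstein and Paszkiewicz \cite{GP} for linear combinations of projections. We use none of these results.

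Our argument for a self-adjoint $H$ of trace zero is as follows. If the blocks of a block diagonal matrix add up to zero, then conjugation by the Fourier matrix makes all its diagonal blocks zero. We write $H$ as a direct sum of trace-zero pieces of sizes $\frac12,\frac14,\dots$, and cut a piece into many equal blocks in the order of its spectrum. The sum of these blocks stays bounded however many there are, so it can be cancelled by a few extra blocks taken from the next piece. What remains of the next piece still has trace zero, and we repeat. Only consecutive steps interact, so the projections obtained can be added up, according to parity, into finitely many. To pass to several operators, we show that the projections found for one operator can be rearranged so that all the others have trace zero in each corner. The operators can then be treated one at a time.

Several ingredients come from earlier work. Moving an error into smaller and smaller corners, and summing even and odd steps separately, is the method of Fack and de la Harpe \cite{FH} and Fack \cite{Fack} for sums of commutators. The use of the Fourier matrix is folklore. Lemma~\ref{L:compress} is an elementary relative of Bourin's pinching theorem \cite{Bou}. The splitting by polar decomposition in Lemma~\ref{L:balance} is the idea of \cite[Lemma 3.2]{WFY}; we add Lyapunov's theorem to it in order to keep track of traces.

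\medskip
\noindent\emph{Applications to commutators and to Schur's theorem.}
Wen, Fang and Yao deduced from their theorem that every operator of trace zero is a single commutator, as asked in \cite{DS}. They also deduced that every self-adjoint operator is a linear combination of four projections, and that every operator is the sum of a normal and a nilpotent one. Cui and Ma \cite{CM} recently reproved the commutator result using similarities and Marcoux's two-commutator theorem, without proving the Main Theorem. The Main Theorem is used as a tool in \cite{Wang,WWZ}. We know of no earlier proof of it other than that of \cite{CFY2,WFY}.

\medskip
\noindent\emph{Application to sums of projections.}
By \cite{CFY2}, a positive operator of trace one is a finite sum of projections. Our construction bounds the number of summands explicitly.

\medskip
Section 2 contains Lyapunov's theorem and four elementary lemmas. The Main Theorem is proved in Section 3, and Section 4 treats applications.

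\section{Preliminaries}

We use freely that projections of equal trace are equivalent, that nonzero corners of $\M$ are ${\rm II}_1$ factors, and that maximal abelian subalgebras (masas) of such corners are diffuse.

A \emph{partition} of a projection $F$ is a finite family of orthogonal projections, possibly zero, with sum $F$. For $H=H^*\in\M$, a projection $P$ is \emph{$H$-null} if $PHP=0$. Subprojections of $H$-null projections are $H$-null.

Lyapunov's theorem says that a nonatomic $\mathbb R^d$-valued measure on a $\sigma$-algebra has convex range; see \cite{Lin} or \cite[Theorem 5.5]{Rud}. We need it in the following form.

\begin{Theorem}[Lyapunov]\label{T:Lyap}
Let $P\in\M$ be a projection, $\A$ a masa of $P\M P$, and $\F\subset\M$ a finite set. Then some projection $Q\in\A$ satisfies $\tau(QY)=\frac12\tau(PY)$ for all $Y\in\F$.
\end{Theorem}

Indeed, $(\A,\tau)$ is the algebra $L^\infty(\Omega,\mu)$ of a finite nonatomic measure, and $Q\mapsto(\tau(QY))_{Y\in\F}$ is a vector measure absolutely continuous with respect to $\mu$. We say that $Q$ \emph{halves $P$ for $\F$}. So does $P-Q$.

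\medskip
An \emph{$H$-diagonal system} is a family $V_1,\dots,V_s\in\M$ such that, for some projection $E$,
\[
V_i^*V_j=\delta_{ij}E\quad\text{for all } i,j,\qquad V_i^*HV_j=0\quad\text{for } i\ne j.
\]
Its \emph{range} is the projection $\sum_iV_iV_i^*$, and its \emph{block sum} is $\sum_iV_i^*HV_i\in E\M E$. Thus the compression of $H$ to the range is a diagonal matrix over $E\M E$, and the block sum is the sum of its entries.

\begin{Lemma}\label{L:Fourier}
If an $H$-diagonal system $V_1,\dots,V_s$ has block sum zero, then its range has a partition into $s$ $H$-null projections.
\end{Lemma}

\begin{proof}
Let $\omega$ be a primitive $s$-th root of unity, and put $W_l=s^{-1/2}\sum_i\omega^{il}V_i$ for $1\le l\le s$. Then $W_l^*W_{l'}=\delta_{ll'}E$, $\sum_lW_lW_l^*=\sum_iV_iV_i^*$, and $W_l^*HW_l=\frac1s\sum_iV_i^*HV_i=0$. Take the projections $W_lW_l^*$.
\end{proof}

\begin{Lemma}\label{L:sort}
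Let $H=H^*$ with $\|H\|\le1$, and let $R$ be a projection with $\tau(RH)=0$. For every $m\ge1$ there is an $H$-diagonal system $V_1,\dots,V_m$ with range $R$ whose block sum $S$ satisfies $\tau(S)=0$ and $\|S\|\le2$.
\end{Lemma}

\begin{proof}
We may assume $R\neq0$. Cut the spectral resolution of $D=RHR\in R\M R$, in increasing order, into $m$ parts of equal trace, splitting eigenspaces where necessary. This gives a partition $Q_1,\dots,Q_m$ of $R$ into equivalent projections commuting with $D$, and numbers $-1=t_0\le t_1\le\dots\le t_m=1$, such that
\[
t_{i-1}Q_i\le DQ_i\le t_iQ_i .
\]
Put $E=Q_1$, and choose $V_i$ with $V_i^*V_i=E$ and $V_iV_i^*=Q_i$. This is an $H$-diagonal system, and $\tau(S)=\tau(RH)=0$. Adding the inequalities $t_{i-1}E\le V_i^*HV_i\le t_iE$ gives
\[
\sigma E\le S\le(\sigma+2)E,\qquad\text{where }\sigma=t_0+\dots+t_{m-1}.
\]
Since $\tau(S)=0$, we have $\sigma\le0\le\sigma+2$. Hence $\|S\|\le2$.
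\end{proof}

\begin{Lemma}\label{L:compress}
Let $H=H^*$ and $\varepsilon>0$. Let $P_+,P_-$ be orthogonal projections commuting with $H$, with $HP_+\ge\varepsilon P_+$ and $HP_-\le-\varepsilon P_-$. Let $F$ be a projection with $2\tau(F)\le\tau(P_\pm)$, and let $C=C^*\in F\M F$ with $\|C\|\le\varepsilon$. Then there is $V\in\M$ with
\[
V^*V=F,\qquad VV^*\le P_++P_-,\qquad V^*HV=C.
\]
\end{Lemma}

\begin{proof}
We may assume $F\ne0$. In a masa containing $H$ and $P_\pm$, choose orthogonal projections $Q_1,Q_2\le P_+$ and $Q_3,Q_4\le P_-$, each of trace $\tau(F)$. Choose $W_i$ with $W_i^*W_i=F$ and $W_iW_i^*=Q_i$, and put $Y_i=(|H|Q_i)^{-1/2}W_i$, the inverse being taken in $Q_i\M Q_i$. Then
\[
\|H\|^{-1}F\le Y_i^*Y_i\le\varepsilon^{-1}F,\qquad
Y_i^*HY_i=\begin{cases}F,&i=1,2,\\-F,&i=3,4,\end{cases}
\]
and $Y_i^*Y_j=Y_i^*HY_j=0$ for $i\ne j$. With $C_\pm$ the positive and negative parts of $C$, set
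\[
A=Y_1C_+^{1/2}+Y_3C_-^{1/2},\qquad B=Y_2+Y_4 .
\]
Then $A^*HA=C$ and $B^*HB=A^*HB=A^*B=0$. Also $A^*A\le\varepsilon^{-1}|C|\le F$, and $B^*B$ is invertible in $F\M F$. Therefore
\[
V=A+B(B^*B)^{-1/2}(F-A^*A)^{1/2}
\]
has the required properties.
\end{proof}

The last lemma is needed only for the word ``equivalently'' in the Main Theorem. The argument is the one in \cite[Proposition 1.5]{CW} and \cite[Lemma 3.1]{CFY2}.

\begin{Lemma}\label{L:equiv}
For each fixed $N$, the two assertions of the Main Theorem are equivalent.
\end{Lemma}

\begin{proof}
Let $\omega$ be a primitive $N$-th root of unity. If $E_1,\dots,E_N$ is a partition of $I$ and $W=\sum_k\omega^kE_k$, then
\begin{equation}\label{E:avg}
\frac1N\sum_{i=0}^{N-1}W^{*i}XW^i=\sum_{k=1}^NE_kXE_k\qquad(X\in\M).
\end{equation}
So the first assertion implies the second. Conversely, given $U$, conjugate the averaging identity by $U$ and subtract to get $U^{*N}X_jU^N=X_j$. A Borel $N$-th root $Z$ of $U^N$ is then a unitary commuting with $U$ and with every $X_j$. Thus $W=Z^*U$ satisfies $W^N=I$ and $W^{*i}X_jW^i=U^{*i}X_jU^i$. Apply \eqref{E:avg} to the spectral projections of $W$. If some of them vanish, subdivide the others to obtain $N$ nonzero projections.
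\end{proof}

\section{Main theorem}

By Lemma~\ref{L:equiv}, the Main Theorem follows from the next statement.

\begin{Theorem}\label{T:main}
For any $X_1,\dots,X_n\in\M$ there is a partition $E_1,\dots,E_N$ of $I$ such that $\tau(E_i)=1/N$ and $E_iX_jE_i=\tau(X_j)E_i$ for all $i,j$.
\end{Theorem}

We begin with a single self-adjoint operator.

\begin{Proposition}\label{P:one}
If $H=H^*\in\M$ and $\tau(H)=0$, then $I$ has a partition into $H$-null projections. For $H\ne0$, it suffices to use $2r(r+1)$ projections, where $r=\lceil16\|H\|/\tau(|H|)\rceil$.
\end{Proposition}

\begin{proof}
We may assume $\|H\|=1$. Put $\varepsilon=\tau(|H|)/4$, so that $r\ge4/\varepsilon$, and put $m=r^2$. Let $P_+$ and $P_-$ be the spectral projections of $H$ for $[\varepsilon,1]$ and $[-1,-\varepsilon]$. Since $\tau(H_\pm)=2\varepsilon$ and $H_\pm\le\varepsilon I+P_\pm$, we have $\tau(P_\pm)\ge\varepsilon$.

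In a masa containing $H$, halve $I$ for $\{I,H,P_+,P_-\}$, then halve the remainder, and so on. We obtain orthogonal projections $G_1,G_2,\dots$ with sum $I$, commuting with $H$, such that
\[
\tau(G_k)=2^{-k},\qquad\tau(G_kH)=0,\qquad\tau(G_kP_\pm)\ge2^{-k}\varepsilon .
\]
Starting from $L_1=0$, we construct projections $L_k\le G_k$ with $\tau(L_kH)=0$ such that each
\[
T_k=(G_k-L_k)+L_{k+1}
\]
has a partition into $m+r$ $H$-null projections.

Suppose $L_k$ is given. Lemma~\ref{L:sort} provides an $H$-diagonal system $V_1,\dots,V_m$ with range $G_k-L_k$ whose block sum $S$ satisfies $\tau(S)=0$ and $\|S\|\le2$. Put
\[
F=\sum_{i=1}^rV_iV_i^*,\qquad C=-\frac1r\sum_{i=1}^rV_iSV_i^*\in F\M F .
\]
Then $\|C\|\le2/r\le\varepsilon$, and
\[
2\tau(F)=\frac2r\,\tau(G_k-L_k)\le2^{-k-1}\varepsilon\le\tau(G_{k+1}P_\pm).
\]
Lemma~\ref{L:compress}, applied with the projections $G_{k+1}P_\pm$, gives $V$ with $V^*V=F$, $VV^*\le G_{k+1}$ and $V^*HV=C$. Let $L_{k+1}=VV^*$. Then $\tau(L_{k+1}H)=\tau(C)=0$. The operators $VV_1,\dots,VV_r$ form an $H$-diagonal system with range $L_{k+1}$ and block sum $-S$, because
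\[
(VV_i)^*H(VV_j)=V_i^*CV_j=-\delta_{ij}S/r .
\]
Since $G_kG_{k+1}=G_kHG_{k+1}=0$, the combined family
\[
V_1,\dots,V_m,\ VV_1,\dots,VV_r
\]
is an $H$-diagonal system with range $T_k$ and block sum zero. By Lemma~\ref{L:Fourier}, $T_k$ has a partition into $H$-null projections $E_{k,1},\dots,E_{k,m+r}$. This completes the construction.

The $T_k$ are orthogonal and have sum $I$. Since $T_k\le G_k+G_{k+1}$, we have $T_kHT_{k'}=0$ whenever $|k-k'|\ge2$. Hence the strong sums
\[
\sum_{k\text{ odd}}E_{k,l},\qquad\sum_{k\text{ even}}E_{k,l}\qquad(1\le l\le m+r)
\]
are $H$-null projections. They form a partition of $I$ with $2(m+r)=2r(r+1)$ members.
\end{proof}

To treat a second operator inside each corner, we need its compressions to have trace zero. The next lemma arranges this.

\begin{Lemma}\label{L:balance}
Let $H=H^*\in\M$ and let $\F\subset\M$ be finite. If a projection $F$ has a partition into $s$ $H$-null projections, then it has a partition into $2^{s-1}$ $H$-null projections $Q$, each satisfying
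\[
\tau(QY)=2^{1-s}\tau(FY)\qquad(Y\in\F).
\]
\end{Lemma}

\begin{proof}
The case $s=1$ is trivial. Let $P_1,\dots,P_s$ be the given partition, with $s\ge2$. By induction, it is enough to write $F=F'+F''$, where $F'$ and $F''$ halve $F$ for $\F$ and each has a partition into $s-1$ $H$-null projections.

Let $P_2HP_1=VA$ be the polar decomposition. Thus $0\le A\in P_1\M P_1$, $V^*V$ is the support of $A$, and $VV^*\le P_2$. In a masa of $P_1\M P_1$ containing $A$, split $P_1=P_1'+P_1''$ into halves for $\F\cup V^*\F V$. These halves commute with $A$ and $V^*V$. Hence $VP_1'V^*$ and $VP_1''V^*$ are orthogonal projections with sum $VV^*$. They halve $VV^*$ for $\F$, since $\tau(VP_1'V^*Y)=\tau(P_1'V^*YV)$.

Split $P_2-VV^*=Q'+Q''$, and $P_i=P_i'+P_i''$ for $i\ge3$, into halves for $\F$. Then
\[
P_2'=VP_1''V^*+Q',\qquad P_2''=VP_1'V^*+Q''
\]
halve $P_2$ for $\F$. Moreover,
\[
P_2'HP_1'=P_2'VAP_1'=VP_1''AP_1'=0,
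\]
and likewise $P_2''HP_1''=0$. So $P_1'+P_2'$ and $P_1''+P_2''$ are $H$-null. Take
\[
F'=(P_1'+P_2')+\sum_{i\ge3}P_i',\qquad F''=(P_1''+P_2'')+\sum_{i\ge3}P_i''.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Passing to real and imaginary parts and subtracting scalars, we may assume that every $X_j$ is self-adjoint and has trace zero. We show by induction on $k=0,\dots,n$ that $I$ has a partition into projections $F$ of equal trace such that
\[
\tau(FX_j)=0\quad\text{for all }j,\qquad FX_jF=0\quad\text{for }j\le k.
\]
For $k=0$ take $\{I\}$. Suppose we have such a partition for some $k<n$. For each member $F$, Proposition~\ref{P:one}, applied to $FX_{k+1}F$ in the factor $F\M F$, gives a partition of $F$ into $X_{k+1}$-null projections. After adding zeros, these partitions all have the same length $s$.

Apply Lemma~\ref{L:balance} to each $F$, with $H=X_{k+1}$ and $\F=\{I,X_1,\dots,X_n\}$. The resulting projections $Q$ are $X_{k+1}$-null, have equal trace, and satisfy $\tau(QX_j)=0$ for all $j$. They are also $X_j$-null for $j\le k$, because each lies under some $F$. This completes the induction, and the case $k=n$ is the theorem.
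\end{proof}

\section{Applications}

The first two results are due to Wen, Fang and Yao \cite{WFY}. We include the short deductions. Their theorem on four projections is derived in \cite{WFY} from Theorem~\ref{T:comm}, and we do not repeat that argument.

\begin{Theorem}\label{T:comm}
Every $A\in\M$ with $\tau(A)=0$ is a commutator in $\M$. If also $A=A^*$, then $A=X^*X-XX^*$ for some $X\in\M$.
\end{Theorem}

\begin{proof}
Take a partition $(E_k)$ of $I$ with $E_kAE_k=0$, and put
\[
C=\sum_kkE_k,\qquad B=\sum_{k\ne l}(k-l)^{-1}E_kAE_l .
\]
Then $A=CB-BC$. If $A=A^*$, then $B^*=-B$, and $X=\frac12C+B$ works.
\end{proof}

\begin{Theorem}
Every $X\in\M$ is the sum of a normal operator and a nilpotent operator in $\M$.
\end{Theorem}

\begin{proof}
Take a partition $(E_k)$ of $I$ with $E_kXE_k=\tau(X)E_k$, and put $T=\sum_{k<l}E_kXE_l$. The operator $\tau(X)I+T+T^*$ is normal. Its difference from $X$ is strictly lower triangular, hence nilpotent.
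\end{proof}

The last result is a quantitative form of a theorem in \cite{CFY2}.

\begin{Theorem}
Let $0\le A\in\M$ with $\tau(A)=1$ and $A\ne I$, and put $\kappa=\|A-I\|/\tau(|A-I|)$. Then $A$ is a sum of at most $612\,\kappa^2$ projections.
\end{Theorem}

\begin{proof}
Since $\kappa\ge1$, the integer $r=\lceil16\kappa\rceil$ satisfies $2r(r+1)\le612\,\kappa^2$. Proposition~\ref{P:one}, applied to $A-I$, gives a partition $(E_i)$ of $I$ with $2r(r+1)$ members and $E_iAE_i=E_i$. Each $A^{1/2}E_i$ is then a partial isometry, so $A=\sum_iA^{1/2}E_iA^{1/2}$ is a sum of projections.
\end{proof}

\end{document}
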